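\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\overset{p}{\to}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\title{An elementary proof of the asymptotic normality\\ of the smoothed change plane estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a change plane model, the law of a response switches between two regimes across an unknown hyperplane. Mukherjee, Banerjee, Mukherjee and Ritov showed that a kernel-smoothed estimator of the hyperplane remains asymptotically normal, at rate $\sqrt{n/\sigma_n}$, for bandwidths $\sigma_n$ so small that only $n\sigma_n\to\infty$. We give a short proof of this result, for both continuous and binary responses. It needs nothing beyond Chebyshev's inequality, dominated convergence and the classical limit theorems for sums. The main point is that, on the scale of the bandwidth, the criterion is a convex function up to a small relative error. For continuous responses we also show by example that a uniform integrability condition, absent from the original statement, cannot be left out.
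\end{abstract}

\section{Introduction}

A single linear regression describes a population poorly when the population consists of groups that respond differently to the covariates. Change plane models let the data choose two such groups, separated by a hyperplane. With a continuous response, one observes $n$ independent copies of $(Y,X,Q)$, where
\begin{equation}\label{eq:model}
Y=X^\top\beta_0+X^\top\delta_0\,\one\{Q^\top\psi_0>0\}+\eps
\end{equation}
and $\eps$ has mean zero and is independent of $(X,Q)$. With a binary response, one observes copies of $(Y,Q)$, where
\begin{equation}\label{eq:binary}
\P(Y=1\mid Q)=\alpha_0\one\{Q^\top\psi_0\le 0\}+\beta_0\one\{Q^\top\psi_0>0\},\qquad 0<\alpha_0<\beta_0<1 .
\end{equation}
In both cases the first coordinate of $\psi_0$ is fixed at one.

Least squares estimates $\psi_0$ in \eqref{eq:model} at rate $n$, but with a non-Gaussian limit; see Chan \cite{chan} for a scalar threshold and Kang et al.\ \cite{kang} for a hyperplane. Following Horowitz \cite{horowitz}, Seo and Linton \cite{seo} replaced the indicator in the criterion by a distribution function with bandwidth $\sigma_n$. They obtained a normal limit at rate $\sqrt{n/\sigma_n}$ when $\log n/(n\sigma_n^2)\to0$. Mukherjee, Banerjee, Mukherjee and Ritov \cite{mbmr} reached the range $n\sigma_n\to\infty$, $n\sigma_n^2\to0$, in which the rate can be arbitrarily close to $n$. Ohnishi and Li \cite{ohnishi} have recently studied a similar range for a Bayesian procedure based on a different criterion.

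The proof in \cite{mbmr} is the only one we know for this estimator and range, and it is long. It introduces the minimizer of the smoothed population risk and shows that it lies within $o(\sigma_n)$ of $\psi_0$. It then bounds the curvature of the risk in a metric with a quadratic and a linear regime, bounds a modulus of continuity by entropy methods, and applies a rate theorem for $M$-estimators. The analysis of the Hessian is taken from \cite{seo}.

The proof given here needs none of these steps. If $\xi$ is standard normal, then
\begin{equation}\label{eq:jitter}
\Bigl|\Phi\Bigl(\frac{u+s}{\sigma}\Bigr)-\one\{u>0\}\Bigr|
=\P\bigl(u\text{ lies between }0\text{ and }-(s+\sigma\xi)\bigr)\qquad(u\ne0).
\end{equation}
The integral of \eqref{eq:jitter} over $u$ is $\E|s+\sigma\xi|$, a convex function of $s$. This one identity gives both the mean of the criterion and a bound on its variance. At distance $r\ge\sigma_n$ from $\psi_0$, Chebyshev's inequality bounds the chance of a fluctuation comparable to $r$ by a multiple of $1/(nr)$. The sum of these bounds over $r=\sigma_n,2\sigma_n,4\sigma_n,\dots$ is of order $1/(n\sigma_n)$, which tends to zero. Convexity then puts the estimator within $o_p(\sigma_n)$ of $\psi_0$, and a Taylor expansion finishes the proof.

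The individual devices are classical. The plan of localizing to $o_p(\sigma_n)$ and then expanding is that of \cite{horowitz,seo,mbmr}. Chebyshev's inequality on a geometric grid was used by Huber \cite{huber}, and for scalar thresholds by Chan \cite{chan} and Hansen \cite{hansen}. Localization by convexity is as in Hjort and Pollard \cite{hjort}, and the gradient of our convex function appears in \cite{mbmr}, in the study of the population minimizer. The final completion of the square follows \cite[Theorem 5.23]{vdv}.

\medskip\noindent
{\bf Organization of the paper:} Section \ref{sec:cont} states the theorem for model \eqref{eq:model} and derives it from four lemmas. Section \ref{sec:bin} states the theorem for model \eqref{eq:binary}, and Section \ref{sec:concl} concludes. The appendices contain the proofs of the lemmas, the proof for the binary model, and a counterexample.

\medskip\noindent
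{\bf Notations:} Here $X\in\R^p$ and $Q\in\R^d$ with $d\ge2$, and a tilde deletes the first coordinate of a vector. The standard normal distribution function and density are $\Phi$ and $\phi$. We usually write $\sigma$ for $\sigma_n$, and we put
\[
U=Q^\top\psi_0,\qquad Z=\tilde Q,\qquad v=\tilde\psi-\tilde\psi_0,\qquad\text{so that}\qquad Q^\top\psi=U+Z^\top v .
\]
The pair $(U,Z)$ determines $Q$, and $f(u\mid z)$ is the conditional density of $U$ given $Z=z$. Further,
\[
I=\one\{U>0\},\qquad I_v=\one\{U+Z^\top v>0\},\qquad K_v=\Phi\bigl((U+Z^\top v)/\sigma\bigr).
\]
Sample and population averages are denoted by $\Pn$ and $P$. The constant $C$ may change from line to line, but does not depend on $n$ or on the auxiliary quantities $v,t,r,\eta,M$.

\section{Methodology and Theory for the Continuous Response Model}\label{sec:cont}

Let $\gamma=(\beta,\delta)$ and $\theta=(\gamma,\tilde\psi)$, and let $\Theta\subset\R^{2p+d-1}$ be compact. The estimator $\hat\theta$ is any measurable minimizer over $\Theta$ of
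\[
\M_n^s(\theta)=\Pn\bigl[(Y-X^\top\beta)^2+D_\gamma K_v\bigr],\qquad
D_\gamma=(Y-X^\top\beta-X^\top\delta)^2-(Y-X^\top\beta)^2 .
\]
We write $\hat\gamma$ for its first block, and $\hat v$ for the last $d-1$ coordinates of $\hat\psi-\psi_0$. Put $T=X^\top\delta_0$.

\begin{assumption}\label{as:main}\leavevmode
\begin{enumerate}[nosep]
\item The density $f(u\mid z)$ and its derivative in $u$ are bounded in absolute value by $F_+<\infty$.
\item The matrix $g(Q)=\E[XX^\top\mid Q]$ is Lipschitz in $Q$, with eigenvalues in $[c_-,c_+]\subset(0,\infty)$.
\item For some $p_->0$ and all $\psi$ near $\psi_0$, $\P\bigl(\sign(Q^\top\psi)\ne\sign(Q^\top\psi_0)\bigr)\ge p_-\|\psi-\psi_0\|$.
\item $\E[\|X\|^4\mid Q]$ is bounded.
\item $\theta_0$ is an interior point of $\Theta$, $\delta_0\ne0$, $\tau^2=\E\eps^2<\infty$ and $\E\|Z\|^2<\infty$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:ui}
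For almost every $z$, the function $g_4(u,z)=\E[T^4\mid U=u,Z=z]$ is continuous at $u=0$, and $\E[T^4\one\{|T|>M\}\mid U=u,Z=z]\to0$ as $(u,M)\to(0,\infty)$.
\end{assumption}

\subsection{Discussion of the assumptions}

Items 1--4 are a subset of the hypotheses listed in \cite{mbmr}. That paper calls $g$ a conditional variance but computes with it as the conditional second moment, and we follow the computations. Item 5 collects conditions that are used there without being listed; in fact third moments of $Z$ enter those proofs.

The continuity in Assumption \ref{as:ui} is also used tacitly in \cite{mbmr}, to evaluate the limiting variance. The other half of the assumption supplies Lindeberg's condition. It is missing from \cite{mbmr}, and the theorem is false without some such condition: Appendix \ref{app:example} gives a model that meets all the hypotheses listed there and has no normal limit. We therefore state the theorem in two parts. The first part does not use Assumption \ref{as:ui}, and shows that the estimator is asymptotically normal exactly when an explicit i.i.d.\ sum is. So no case in which the original conclusion is true is lost.

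Assumption \ref{as:ui} is mild. It holds if $X$ is independent of $Q$, or if $g_4$ is continuous and $\E[\|X\|^{4+\eta}\mid Q]$ is bounded for some $\eta>0$.

\medskip\noindent
{\bf Kernel function and bandwidth:} As in \cite{mbmr}, the kernel is $\Phi$, and in Theorem \ref{thm:main} the bandwidth satisfies $n\sigma_n\to\infty$ and $n\sigma_n^2\to0$.

\medskip
To state the result, let $W=(X^\top,IX^\top)^\top$ and $A=\E[WW^\top]$. Let
\[
D=D_{\gamma_0}=(1-2I)T^2-2\eps T,\qquad a(U,Z)=\delta_0^\top g(Q)\delta_0 ,
\]
and define
\begin{gather}
S_n=\sigma^{-1}\Pn\bigl[DZ\phi(U/\sigma)\bigr],\qquad
H=\sqrt{2/\pi}\;\E\bigl[a(0,Z)f(0\mid Z)ZZ^\top\bigr],\label{eq:SH}\\
V=\frac1{2\sqrt\pi}\,\E\bigl[\{g_4(0,Z)+4\tau^2a(0,Z)\}f(0\mid Z)ZZ^\top\bigr].\notag
\end{gather}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:main} holds, $n\sigma_n\to\infty$ and $n\sigma_n^2\to0$.
\begin{enumerate}[label=(\roman*)]
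\item The matrices $A$ and $H$ are positive definite, and
\[
\sqrt n\,(\hat\gamma-\gamma_0)=A^{-1}\sqrt n\,\Pn[W\eps]+o_p(1),\qquad
\sqrt{n/\sigma_n}\;\hat v=-H^{-1}\sqrt{n\sigma_n}\,S_n+o_p(1).
\]
\item If Assumption \ref{as:ui} also holds, then
\[
\begin{pmatrix}\sqrt n\,(\hat\gamma-\gamma_0)\\ \sqrt{n/\sigma_n}\;\hat v\end{pmatrix}
\Longrightarrow
\cN\left(0,\begin{pmatrix}\tau^2A^{-1}&0\\0&H^{-1}VH^{-1}\end{pmatrix}\right).
\]
In particular, the two blocks are asymptotically independent.
\end{enumerate}
\end{theorem}

The proof rests on four lemmas, which are proved in Appendix \ref{app:lemmas}. We state them so that they also cover the binary model. Call a random vector $R$, which is a fixed function of one observation, \emph{tame} if $\E[\|R\|^2\mid Q]$ is bounded. In the lemmas, $D$ and $a$ are any random variable and function that satisfy the following conditions, with $S_n$ and $H$ defined by \eqref{eq:SH}.
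\begin{enumerate}[label=(B\arabic*)]
\item $f(\cdot\mid z)$ is continuous and bounded by $F(z)$, where $\E[F(Z)(1+\|Z\|^2)]<\infty$.
\item $D$ is tame and $\E[D\mid Q]=(1-2I)\,a(U,Z)$, where $a$ is bounded and nonnegative. The function $q(u,z)=a(u,z)f(u\mid z)$ satisfies $|q(u,z)-q(0,z)|\le CF(z)|u|$.
\item $H$ is positive definite.
\item $n\sigma\to\infty$ and $n\sigma^3\to0$.
\end{enumerate}
The first lemma controls the criterion at all distances from $\psi_0$ at once.

\begin{lemma}[Uniform law at all scales]\label{lem:ulln}
For every tame $R$,
\[
\sup_{v\in\R^{d-1}}\frac{\|(\Pn-P)R(K_v-I)\|}{\sigma+\|v\|}\pto0,\qquad
\sup_{v\in\R^{d-1}}\frac{\|PR(K_v-I)\|}{\sigma+\|v\|}\le C .
\]
Moreover, $\Pn R(K_v-I)$ converges in probability, uniformly on bounded sets, to the continuous function $v\mapsto PR(I_v-I)$.
\end{lemma}

\begin{lemma}[Asymptotic normality of the score]\label{lem:score}
We have $S_n=O_p((n\sigma)^{-1/2})$. Suppose in addition that, for almost every $z$, the limits $w_\pm(z)=\lim_{u\to0\pm}\E[D^2\mid U=u,Z=z]$ exist and
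\begin{equation}\label{eq:ui}
\E[D^2\one\{|D|>M\}\mid U=u,Z=z]\to0\qquad\text{as }(u,M)\to(0,\infty).
\end{equation}
Then, for every tame $G$ with mean zero, $(\sqrt n\,\Pn G,\sqrt{n\sigma}\,S_n)\Rightarrow\cN(0,\diag(\var G,V))$, where
\[
V=\frac1{4\sqrt\pi}\,\E\bigl[\{w_+(Z)+w_-(Z)\}f(0\mid Z)ZZ^\top\bigr].
\]
\end{lemma}

The other two lemmas allow $D$ to be perturbed, which is how the estimation of $\gamma_0$ will enter.

\begin{lemma}[Localization]\label{lem:local}
Let $\hat D=D+\hat c^\top R$, where $R$ is tame and $\hat c\pto0$ may depend on the whole sample. Suppose that $\hat v\pto0$ and that, with probability tending to one, $\hat v$ minimizes $v\mapsto\Pn[\hat DK_v]$ over a fixed ball centred at $0$. Then $\hat v=o_p(\sigma)$.
\end{lemma}

\begin{lemma}[Linearization]\label{lem:linear}
Under the hypotheses of Lemma \ref{lem:local},
\[
\hat v/\sigma=-H^{-1}S_n+o_p\bigl((n\sigma)^{-1/2}\bigr)+O_p(\|\hat c\|).
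\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Conditions (B1)--(B4).} A product of bounded Lipschitz functions is Lipschitz, so (B1) and (B2) hold with $F\equiv F_+$. Condition (B4) is clear. For a unit vector $e$ and small $r>0$, the signs of $U$ and $U+rZ^\top e$ differ only if $U$ lies between $0$ and $-rZ^\top e$. Items 1 and 3 of Assumption \ref{as:main} therefore give
\[
p_-r\le r\,\E\bigl[f(0\mid Z)|Z^\top e|\bigr]+\tfrac12F_+r^2\,\E\|Z\|^2 .
\]
Dividing by $r$ and letting $r\downarrow0$, we get
\begin{equation}\label{eq:nondeg}
\P\bigl(f(0\mid Z)>0,\ Z^\top e\ne0\bigr)>0\qquad\text{for every }e\ne0 .
\end{equation}
Since $a\ge c_-\|\delta_0\|^2>0$, (B3) follows.

\emph{Consistency.} Writing $K_v=I+(K_v-I)$ splits the criterion into the least squares criterion for a known hyperplane and a boundary term:
\begin{equation}\label{eq:split}
\M_n^s(\theta)=\Pn\bigl(\eps-W^\top(\gamma-\gamma_0)\bigr)^2+\Pn\bigl[D_\gamma(K_v-I)\bigr].
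\end{equation}
Here $D_\gamma=D+c(\gamma)^\top R$, where $c(\gamma)$ lists the monomials of degree one and two in $\gamma-\gamma_0$. The entries of $R$ are linear combinations of $X_jX_k$, $IX_jX_k$ and $\eps X_j$, so $R$ is tame. By the law of large numbers and Lemma \ref{lem:ulln}, $\M_n^s$ converges in probability, uniformly on $\Theta$, to the continuous function $\M(\theta)=\E(Y-X^\top\beta-X^\top\delta I_v)^2$. We have
\[
\M(\theta)-\M(\theta_0)\ge c_-\,\E\bigl\|(\beta+\delta I_v)-(\beta_0+\delta_0I)\bigr\|^2 .
\]
Let $v\ne0$, and condition on a value $Z=z$ with $f(0\mid z)>0$ and $z^\top v\neq0$. For $U$ near $0$, $\beta+\delta I_v$ is constant, while $\beta_0+\delta_0I$ takes two different values with positive probability. By \eqref{eq:nondeg}, the right side is positive. If $v=0$, it is positive unless $\gamma=\gamma_0$, because \eqref{eq:nondeg} gives $0<\P(I=1)<1$; this also shows that $A$ is positive definite. Thus $\theta_0$ is the unique minimizer of $\M$ on the compact set $\Theta$, and $\hat\theta\pto\theta_0$.

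\emph{Part (i).} Since $\theta_0$ is an interior point, Lemma \ref{lem:local} applies with $\hat c=c(\hat\gamma)$ and gives $\hat v=o_p(\sigma)$. Also, with probability tending to one, the $\gamma$-gradient of \eqref{eq:split} vanishes at $\hat\theta$:
\[
\Pn[WW^\top](\hat\gamma-\gamma_0)=\Pn[W\eps]-\tfrac12\nabla c(\hat\gamma)^\top\Pn\bigl[R(K_{\hat v}-I)\bigr].
\]
The last term is $O_p(\sigma)$ by Lemma \ref{lem:ulln}. As $\sigma=o(n^{-1/2})$, the first expansion follows. We also get $\hat c=O_p(n^{-1/2}+\sigma)=o_p((n\sigma)^{-1/2})$, so Lemma \ref{lem:linear} gives the second expansion.

\emph{Part (ii).} We have $\E[D^2\mid Q]=g_4(U,Z)+4\tau^2a(U,Z)$, which is continuous at $U=0$. Moreover $D^2\le2T^4+8\eps^2T^2$, and $|D|>3M^2$ forces $|T|>M$ or $|\eps|>M$. Hence, for $M\ge1$,
\[
\E[D^2\one\{|D|>3M^2\}\mid Q]\le C\,\E[T^4\one\{|T|>M\}\mid Q]+C\,\E[\eps^2\one\{|\eps|>M\}],
\]
which gives \eqref{eq:ui}. Now apply Lemma \ref{lem:score} with $G=W\eps$, whose variance is $\tau^2A$.
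\end{proof}

The condition $n\sigma_n^2\to0$ was needed only for the expansion of $\hat\gamma$. The conclusions about $\hat v$ hold whenever $n\sigma_n\to\infty$ and $n\sigma_n^3\to0$.

\section{Binary response model}\label{sec:bin}

In model \eqref{eq:binary} we take $\mu=(\alpha_0+\beta_0)/2$ to be known, as does \cite{mbmr}. The estimator minimizes $\Pn[(Y-\mu)(1-K_v)]$ as $\tilde\psi$ ranges over a compact set that has $\tilde\psi_0$ in its interior.

\begin{assumption}\label{as:bin}
The density $f(u\mid z)$ and its derivative in $u$ are bounded in absolute value by $F(z)$, where $\E[F(Z)(1+\|Z\|^2)]<\infty$. The matrix $\Lambda=\E[f(0\mid Z)ZZ^\top]$ is positive definite.
\end{assumption}

The envelopes in \cite{mbmr} are square integrable, and the proofs there take $Z$ to be sub-Gaussian. By the Cauchy--Schwarz inequality, these conditions imply our moment condition.

\begin{theorem}\label{thm:bin}
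If Assumption \ref{as:bin} holds, $n\sigma_n\to\infty$ and $n\sigma_n^3\to0$, then
\[
\sqrt{n/\sigma_n}\;\hat v\Longrightarrow\cN\Bigl(0,\ \frac{\sqrt\pi\,\mu(1-\mu)}{(\beta_0-\alpha_0)^2}\,\Lambda^{-1}\Bigr).
\]
\end{theorem}

This follows from the same four lemmas; see Appendix \ref{app:bin}.

\section{Conclusion}\label{sec:concl}

Both limit theorems of \cite{mbmr} follow from one elementary argument. The quadratic and linear regimes of the risk, which are treated separately there, are the two ends of the single convex function $s\mapsto\E|s+\xi|$. The condition $n\sigma_n\to\infty$ enters the localization as the sum of a geometric series, so no logarithmic factor arises, and second moments of $\eps$ and $\tilde Q$ suffice.

\appendix

\section{Proofs of the lemmas}\label{app:lemmas}

We use two facts throughout. First, conditioning on $Q$ and using (B1) shows that, for tame $R$, $j\in\{1,2\}$ and measurable $k\ge0$,
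\begin{equation}\label{eq:basic}
\E\bigl[\|R\|^jk(U,Z)\bigr]\le C\,\E\Bigl[F(Z)\int k(u,Z)\,du\Bigr].
\end{equation}
Second, $\Phi((u+s)/\sigma)=\P(u+s+\sigma\xi>0)$. This proves \eqref{eq:jitter} and, by Fubini's theorem,
\begin{equation}\label{eq:area}
\begin{gathered}
\int\Bigl|\Phi\Bigl(\frac{u+s}\sigma\Bigr)-\one\{u>0\}\Bigr|\,du=\E|s+\sigma\xi|\le|s|+\sigma,\\
\int\Bigl|\Phi\Bigl(\frac{u+s}\sigma\Bigr)-\Phi\Bigl(\frac{u+s'}\sigma\Bigr)\Bigr|\,du=|s-s'| .
\end{gathered}
\end{equation}

\subsection{Proof of Lemma \ref{lem:ulln}}
\begin{proof}
Taking coordinates and positive and negative parts, we may assume that $R$ is a nonnegative scalar. Fix $\eta\in(0,1)$ and an $\eta$-net $e_1,\dots,e_N$ of the unit ball of $\R^{d-1}$. For $r\in\{\sigma,2\sigma,4\sigma,\dots\}$ and $k\le N$, put
\[
b^\pm_{r,k}=R\,\Bigl\{\Phi\Bigl(\frac{U+rZ^\top e_k\pm\eta r\|Z\|}{\sigma}\Bigr)-I\Bigr\}.
\]
If $\|v\|\le r$, then $b^-_{r,k}\le R(K_v-I)\le b^+_{r,k}$ for some $k$. The quantity in braces has absolute value at most one, so \eqref{eq:basic} and \eqref{eq:area} give
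\[
P(b^+_{r,k}-b^-_{r,k})\le C\eta r,\qquad P(b^\pm_{r,k})^2\le Cr .
\]
By Chebyshev's inequality,
\[
\P\bigl(|(\Pn-P)b^\pm_{r,k}|>\eta r\text{ for some }r,k,\pm\bigr)
\le\sum_{j\ge0}\frac{CN}{n\eta^2\,2^j\sigma}=\frac{2CN}{\eta^2\,n\sigma}\to0 .
\]
Outside this event, $|(\Pn-P)R(K_v-I)|\le C\eta r$ whenever $\|v\|\le r$. The smallest such $r$ is at most $2(\sigma+\|v\|)$. Since $\eta$ is arbitrary, the first claim follows.

The second claim is immediate from \eqref{eq:basic} and \eqref{eq:area}. The same bounds give $|PR(K_v-I_v)|\le C\sigma$ and $|PR(I_v-I_{v'})|\le C\|v-v'\|$, and hence the last claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem:score}}
\begin{proof}
Put $\zeta_n=\sigma^{-1/2}DZ\phi(U/\sigma)$, so that $\sqrt{n\sigma}\,S_n=\sqrt n\,\Pn\zeta_n$. Since $\sign(u)\phi(u)$ integrates to zero, (B2) and (B4) give
\[
\sqrt n\,\E\zeta_n=-\sqrt{n\sigma}\;\E\Bigl[Z\int\sign(u)\phi(u)\{q(\sigma u,Z)-q(0,Z)\}\,du\Bigr]=O\bigl(\sqrt{n\sigma^3}\bigr)\to0 .
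\]
By \eqref{eq:basic}, $\E\|\zeta_n\|^2\le C$. This proves the first claim. Next,
\[
\E[\zeta_n\zeta_n^\top]=\E\Bigl[ZZ^\top\int\phi(u)^2\,\E[D^2\mid U=\sigma u,Z]\,f(\sigma u\mid Z)\,du\Bigr]\to V
\]
by dominated convergence, with bound $CF(Z)\|Z\|^2\phi(u)^2$ and with $\int_0^\infty\phi^2=1/(4\sqrt\pi)$. Replacing $D^2$ by $D^2\one\{|D|\|Z\|>\eta\sqrt{n\sigma}\}$ in the same integral, and using \eqref{eq:ui} and $n\sigma\to\infty$, we obtain Lindeberg's condition
\[
\E\bigl[\|\zeta_n\|^2\one\{\|\zeta_n\|>\eta\sqrt n\}\bigr]\to0\qquad\text{for every }\eta>0 .
\]
The fixed square integrable vector $G$ satisfies this condition too, and hence so does $(G,\zeta_n)$. Finally, $\E[\|G\|\|\zeta_n\|]\le C\sqrt\sigma\to0$, by \eqref{eq:basic} and $\|G\||D|\le\|G\|^2+D^2$. So the covariance matrix of $(G,\zeta_n)$ tends to $\diag(\var G,V)$. By the Lindeberg--Feller theorem \cite[Proposition 2.27]{vdv}, this convergence and Lindeberg's condition imply that $\sqrt n(\Pn-P)(G,\zeta_n)$ has the stated normal limit.
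\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}
\begin{proof}
Let $\xi$ be standard normal and independent of $Z$. Let $J$ be the interval between $0$ and $-(Z^\top v+\sigma\xi)$, and define
\[
L(t)=\E\bigl[q(0,Z)\,|Z^\top t+\xi|\bigr].
\]
Since $(1-2I)(K_v-I)=|K_v-I|$, identity \eqref{eq:jitter} and (B2) give
\[
PD(K_v-I)=\E\int_Jq(u,Z)\,du=\sigma L(v/\sigma)+O(\sigma^2+\|v\|^2).
\]
Applying Lemma \ref{lem:ulln} to $D$ and to $R$, we get, uniformly in $v$,
\[
\Pn\hat D(K_v-I)=\sigma L(v/\sigma)+O(\sigma^2+\|v\|^2)+o_p(\sigma+\|v\|).
\]
With probability tending to one, the left side is no larger at $\hat v$ than at $0$. Since $\hat v\pto0$, the vector $\hat t=\hat v/\sigma$ therefore satisfies
\begin{equation}\label{eq:L}
L(\hat t)-L(0)\le o_p(1)\,(1+\|\hat t\|).
\end{equation}
The function $L$ is finite and convex. Also $L(t)>L(0)$ for $t\ne0$, by (B3) and because $\E|s+\xi|>\E|\xi|$ for $s\ne0$. Fix $\eta>0$, and let $\kappa>0$ be the minimum of $L-L(0)$ on the sphere $\|t\|=\eta$. For $\|t\|\ge\eta$, convexity gives
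\[
L(t)-L(0)\ge\kappa\,\frac{\|t\|}{\eta}\ge\kappa\,\frac{1+\|t\|}{1+\eta}.
\]
Comparing with \eqref{eq:L} shows that $\P(\|\hat t\|\ge\eta)\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:linear}}
\begin{proof}
We start from the inequality
\begin{equation}\label{eq:taylor}
\bigl|\Phi(u+s)-\Phi(u)-s\phi(u)-\tfrac12s^2\phi'(u)\bigr|\le Cs^2\min\{|s|,(1+|u|)^{-2}\}.
\end{equation}
The bound $C|s|^3$ is Taylor's theorem. For the other bound, suppose first that $|s|\le(1+|u|)/2$. Then the left side equals $\frac12s^2|\phi'(x)-\phi'(u)|$ for some $x$ with $1+|x|\ge(1+|u|)/2$, and $|\phi'(x)|\le C(1+|x|)^{-2}$. For larger $|s|$, the left side is at most $s^2\{4(1+|u|)^{-2}+2\phi(u)+|\phi'(u)|\}$. This proves \eqref{eq:taylor}.

Define
\[
B_n(t)=\sigma^{-1}\Pn\hat D\{\Phi(U/\sigma+Z^\top t)-\Phi(U/\sigma)\},\qquad
H_n=\sigma^{-1}\Pn\bigl[DZZ^\top\phi'(U/\sigma)\bigr],
\]
and let $\hat S_n,\hat H_n$ be $S_n,H_n$ with $\hat D$ in place of $D$. By \eqref{eq:taylor}, if $\|t\|\le\eta$ and $\|\hat c\|\le1$, then $B_n(t)$ differs from $t^\top\hat S_n+\frac12t^\top\hat H_nt$ by at most $C\|t\|^2\Omega_n(\eta)$, where
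\[
\Omega_n(\eta)=\sigma^{-1}\Pn\Bigl[(|D|+\|R\|)\,\|Z\|^2\min\{\eta\|Z\|,(1+|U|/\sigma)^{-2}\}\Bigr].
\]
By \eqref{eq:basic} and dominated convergence,
\[
\sup_n\E\,\Omega_n(\eta)\le C\,\E\Bigl[F(Z)\|Z\|^2\int\min\{\eta\|Z\|,(1+|u|)^{-2}\}\,du\Bigr]\to0\qquad\text{as }\eta\downarrow0 .
\]

By \eqref{eq:basic} and Markov's inequality, $\hat S_n-S_n$ and $\hat H_n-H_n$ are $O_p(\|\hat c\|)$. Moreover,
\[
\E H_n=\E\Bigl[ZZ^\top\int|u|\phi(u)\,q(\sigma u,Z)\,du\Bigr]\to H .
\]
By \eqref{eq:basic} again, the observations with $\|Z\|\le M$ contribute to $H_n$ a term of variance at most $CM^2/(n\sigma)$. The others contribute a term of expected norm at most $C\,\E[F(Z)\|Z\|^2\one\{\|Z\|>M\}]$. Taking $M=(n\sigma)^{1/4}$ shows that $H_n\pto H$. Altogether, for every random sequence $t_n\pto0$,
\begin{equation}\label{eq:quad}
B_n(t_n)=t_n^\top\hat S_n+\tfrac12t_n^\top Ht_n+o_p(\|t_n\|^2).
\end{equation}

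Both $\hat t=\hat v/\sigma$ and $t^*=-H^{-1}\hat S_n$ tend to zero in probability, by Lemmas \ref{lem:local} and \ref{lem:score}. Hence $B_n(\hat t)\le B_n(t^*)$ with probability tending to one. Completing the square in \eqref{eq:quad} gives
\[
\tfrac12(\hat t-t^*)^\top H(\hat t-t^*)\le o_p\bigl(\|\hat t\|^2+\|t^*\|^2\bigr)=o_p\bigl(\|\hat t-t^*\|^2+\|t^*\|^2\bigr).
\]
By (B3), $\hat t-t^*=o_p(\|t^*\|)$. The lemma follows, because $t^*=-H^{-1}S_n+O_p(\|\hat c\|)$ and $S_n=O_p((n\sigma)^{-1/2})$.
\end{proof}

\section{Proof of Theorem \ref{thm:bin}}\label{app:bin}
\begin{proof}
Take $D=\mu-Y$ and $a\equiv(\beta_0-\alpha_0)/2$. Then (B1)--(B4) hold, with $H=\sqrt{2/\pi}\,a\Lambda$. Up to a term free of $v$, the criterion is $\Pn D(K_v-I)$. By Lemma \ref{lem:ulln}, it converges in probability, uniformly on the parameter set, to the continuous function $a\,\P(I_v\ne I)$. This function vanishes at $v=0$. It is positive elsewhere, because $f(\cdot\mid z)$ is continuous and positive definiteness of $\Lambda$ gives \eqref{eq:nondeg}. So $\hat v\pto0$, and Lemma \ref{lem:linear} applies with $\hat c=0$.

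Since $D$ is bounded, \eqref{eq:ui} holds. We have $w_-=\alpha_0(1-\alpha_0)+a^2$ and $w_+=\beta_0(1-\beta_0)+a^2$, whose sum is $2\mu(1-\mu)$. Lemma \ref{lem:score} with $G=0$ now gives the limit $\cN(0,H^{-1}VH^{-1})$, where $V=\mu(1-\mu)\Lambda/(2\sqrt\pi)$. This is the stated limit.
\end{proof}

\section{Assumption \ref{as:ui} cannot be omitted}\label{app:example}

Let $p=1$, $d=2$, $\delta_0=1$ and $\psi_0=(1,0)^\top$, and let $U,Z,\eps$ be independent standard normal variables. Put $\rho=\min\{|U|^{1/2},1/2\}$. Given $Q=(U,Z)$, let $X$ be symmetric, with
\[
X^2=\begin{cases}1+\sqrt{(1-\rho)/\rho}&\text{with probability }\rho,\\[2pt]
1-\sqrt{\rho/(1-\rho)}&\text{with probability }1-\rho .\end{cases}
\]
Then $\E[X\mid Q]=0$, $\E[X^2\mid Q]=1$ and $\E[X^4\mid Q]=2$. So Assumption \ref{as:main} holds, as do all the hypotheses listed in \cite{mbmr} and the continuity of $g_4$.

Take $\sigma=n^{-2/3}$. Then $\sqrt{n\sigma}\,S_n$ is a sum of $n$ independent copies of $\chi_n=\sigma^{1/4}DZ\phi(U/\sigma)$, and $\E\chi_n^2=O(1/n)$. The event
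\[
\{\sigma\le U\le2\sigma,\ |Z|\ge1,\ |\eps|\le1,\ X^2>1\}
\]
has probability of exact order $\sigma^{3/2}=1/n$. On it, $X^2$ is of exact order $\sigma^{-1/4}$ and $|D|\ge X^2-2|X|$. Hence $\liminf_n n\P(|\chi_n|>\eta)>0$ for some $\eta>0$.

On the other hand, if $\chi_n\pto0$ and the sums of $n$ independent copies of $\chi_n$ converge in law to a normal distribution, then $n\P(|\chi_n|>\eta)\to0$ for every $\eta>0$ \cite[Theorem 5.15]{kallenberg}. So $\sqrt{n\sigma}\,S_n$ has no normal limit. By Theorem \ref{thm:main}(i), neither does $\sqrt{n/\sigma}\,\hat v$.

\end{document}
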